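\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\ii}[1]{\llbracket #1\rrbracket}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}

\title{An elementary proof of explosivity in 1-d Activated Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 82C22}

\begin{document}

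\begin{abstract}
Forien, Hoffman, Johnson, Meisel, Richey, and Rolla proved that in a supercritical ergodic
configuration of Activated Random Walk on $\Z$, waking one particle leads to perpetual activity with
positive probability. Their argument rests on exponential estimates from the theory of layer
percolation. We give a short proof of the same theorem from the abelian formalism and the definition
of the critical density. In place of the exponential estimates we use Chebyshev's inequality, applied
along dyadic scales to the number of particles that can be packed into an interval from one end.
\end{abstract}

\maketitle

\section{Introduction}

In Activated Random Walk (ARW) on $\Z$, every particle is either \emph{active} or \emph{sleeping}. An
active particle jumps at rate $1$ to a uniformly chosen neighbor, and when it has a site to itself it
falls asleep at rate $\lambda>0$. A sleeping particle stays put until another particle lands on its
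site and wakes it. ARW is one of the main mathematical models of self-organized criticality, the
tendency of some slowly driven systems to settle into a state with avalanches of all sizes
\cite{BTW,DMVZ}. See \cite{Rolla} for a survey.

A configuration is a map $\sigma\colon\Z\to\N\cup\{\s\}$, where $k\in\N$ stands for $k$ active
particles and $\s$ for one sleeping particle. We set $\abs{\s}=1$. The system \emph{fixates} if each
site sees only finitely much activity, and it \emph{stays active} otherwise. Rolla, Sidoravicius, and
Zindy \cite[Theorem~1]{RSZ} showed that there is a universal critical density $\rho_c=\rho_c(\lambda)$:
if $\sigma$ is translation-ergodic and \emph{has no sleeping particles}, then ARW a.s.\ fixates when
$\E\abs{\sigma(0)}<\rho_c$ and a.s.\ stays active when $\E\abs{\sigma(0)}>\rho_c$. We take this as the
definition of $\rho_c$. Rolla conjectured that above $\rho_c$ one active particle is already enough to
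sustain activity with positive probability \cite[p.~517]{Rolla}.

On $\Z$, the conjecture was proved for i.i.d.\ configurations by Brown, Hoffman, and Son \cite{BHS},
and for all ergodic ones by Forien, Hoffman, Johnson, Meisel, Richey, and Rolla \cite{FHJMRR}. Both
proofs depend on layer percolation, the $(2+1)$-dimensional process that Hoffman, Johnson, and Junge
developed to prove the density conjecture \cite{HJJ}. The deduction in \cite{FHJMRR} is brief, but it
starts from an exponential estimate \cite[Proposition~4.1]{HJJM}, which in turn requires the upper
large deviation bounds of \cite{HJJ}. Forien's more elementary proof of the density conjecture
\cite{ForienDensity} does not yield those bounds. The purpose of this note is to prove the full result
of \cite{FHJMRR} without layer percolation, large deviations, or the density conjecture.

Following \cite{FHJMRR}, we call $\sigma$ \emph{explosive} if, once the particles at some occupied site
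are woken, ARW has a positive probability of staying active.

\begin{theorem}\label{thm:main}
Let $\sigma$ be a translation-ergodic random configuration on $\Z$, possibly containing sleeping
particles, and let $\rho=\E\abs{\sigma(0)}$. If $\rho>\rho_c$, then almost surely $\sigma$ is explosive.
If $\rho<\rho_c$, then almost surely it is not.
\end{theorem}

The only facts about ARW that we quote are the definition of $\rho_c$ and the standard properties of the
site-wise construction listed at the start of Section~\ref{sec:proofs}.

Several of the ideas have earlier sources. The block procedure in Lemma~\ref{lem:capacity} descends from
the trap procedure of Rolla and Sidoravicius \cite{RS}. It is also a counterpart of the greedy path of
\cite{HJJ}, with our capacity in the role of the highest infected row. Comparing two configurations by
forcing particles to walk appears in \cite{RSZ} and in Forien's block argument \cite{ForienFlow}, which
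shows that an interval with active particles at density $\rho$ retains them all with probability at most
$\rho_c/\rho$. Superadditivity is central to both \cite{HJJ} and \cite{ForienDensity}, and the latter
also uses slack in the density to shorten a union bound. The second moment computation in
Lemma~\ref{lem:dyadic} goes back to Kesten and Hammersley \cite{Hammersley}. Finally, we pass from one
active particle to a large active interval, and from visiting every site to staying active, as in
\cite{FHJMRR}, using the preemptive waking of \cite{HJJM}.

\begin{remark}
Stochastic superadditivity alone does not give an exponential upper tail, as pointed out in
\cite{ForienDensity}. It does give upper tails that are summable along geometric scales, and our
observation is that explosivity needs no more. The price is quantitative. The argument of \cite{FHJMRR}
shows that the probability of fixation after waking $[-n,n]$ is exponentially small in $n$, whereas ours
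shows only that it tends to zero.
\end{remark}

\section{Proofs}\label{sec:proofs}

Write $\ii{a,b}=[a,b]\cap\Z$. For $U\subseteq\Z$, let $\norm{\sigma}_U=\sum_{x\in U}\abs{\sigma(x)}$.
Let $\A^U\sigma$ be $\sigma$ with the particles in $U$ woken, and let
$\sigma_U=\abs{\sigma}\mathbf{1}_U$ be $\sigma$ with the particles in $U$ woken and all others deleted.
A configuration is \emph{active} if it has no sleeping particles, and \emph{stable on $U$} if it has no
active particles in $U$. Configurations are compared site by site in the order $0<\s<1<2<\cdots$.

We work in the site-wise construction \cite{RS}, \cite[Section~2]{Rolla}. Each site carries a stack of
instructions. These are independent, and each says ``sleep'' with probability $\lambda/(1+\lambda)$ and
otherwise ``left'' or ``right'' with equal probabilities. To \emph{topple} a site is to execute its first
unused instruction; a sleep instruction has no effect if several particles are present. The toppling is
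\emph{legal} if the site holds an active particle. It is \emph{acceptable} if the site holds any particle,
which is first woken if necessary. For a finite sequence $\alpha$ of topplings, $m_\alpha(x)$ is the
number of topplings at $x$. The \emph{odometer} $u_\sigma$ is the supremum of $m_\alpha$ over all
sequences that are legal for $\sigma$, and $x$ is \emph{visited from $\sigma$} if $u_\sigma(x)>0$.

Almost surely, $u_\sigma$ is either finite everywhere or infinite everywhere, and these cases correspond
to fixating and staying active. Also almost surely, any configuration can be made stable on any finite
set by finitely many legal topplings in that set. We will use the following standard facts.
\begin{itemize}
\item \emph{Monotonicity} \cite[Lemma~2.5]{Rolla}. If $\sigma\le\sigma'$, then $u_\sigma\le u_{\sigma'}$.
Since a legal sequence involves only finitely many sites, it follows that
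$u_{\sigma_{U\cap\ii{-n,n}}}\uparrow u_{\sigma_U}$ as $n\to\infty$.
\item \emph{Least action} \cite[Lemma~2.1]{Rolla}. If $\alpha$ is acceptable for $\sigma$ and leaves a
configuration stable on $V$, then $m_\beta\le m_\alpha$ for every sequence $\beta$ of topplings in $V$
that is legal for $\sigma$.
\item \emph{Freshness}. Suppose that an a.s.\ finite procedure looks at instructions only as it executes
them. Then, given what it has seen, the unused instructions are again independent with their original
law. We call such instructions \emph{fresh}.
\end{itemize}
If an acceptable sequence $\alpha$ turns $\sigma$ into $\eta$, and $u'$ denotes the odometer computed from
the instructions that $\alpha$ leaves unused, then
\begin{equation}\label{eq:restart}
u_\sigma\le m_\alpha+u'_\eta,\qquad\text{with equality if $\alpha$ is legal.}
\end{equation}
For the inequality, follow $\alpha$ by a legal stabilization of a finite set $V$, apply least action, and
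let $V\uparrow\Z$. For the equality, concatenate legal sequences.

To \emph{walk} a particle from $y$ to $x\le y$ is to topple whichever site it occupies, waking it when
needed, until it first reaches $x$. These topplings are acceptable, they occur strictly to the right of
$x$, and by recurrence there are a.s.\ finitely many. We will do this only when all particles to the right
of $x$ are active. The net effect on the configuration is then just to move one active particle from $y$
to $x$.

Here is the plan. Given $\sigma$ and the instructions, call a finite or infinite interval $I$
\emph{closed} if no site outside $I$ is visited from $\sigma_I$. An avalanche that fails to cover $\Z$
marks out a closed interval, so we must rule out closed half-lines and long closed intervals around the
origin. Half-lines are excluded by a direct comparison with a Poisson configuration. For a finite
interval, we bound the chance of being closed by the chance that all its particles could be packed into it
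from the right. Packing blocks one after another shows that the largest number of particles that can be
packed is superadditive in law, with mean at most $\rho_c$ per site. These two properties make its upper
deviations summable along dyadic scales, and each scale requires only a bounded number of test intervals.

We begin with a form of the preemptive abelian property \cite[Corollary~3.2]{HJJM},
\cite[Lemma~2.1]{FHJMRR}, including its proof for completeness. It holds for almost every realization of
the stacks, simultaneously for all $\sigma$ and $U$.

\begin{lemma}\label{lem:wake}
If every site of $U\subseteq\Z$ that is occupied in $\sigma$ is visited from $\sigma$, then
$u_{\sigma_U}\le u_\sigma$.
\end{lemma}

\begin{proof}
We may assume that $U$ is finite. Stabilizing a large enough finite set gives a sequence $\alpha$, legal
for $\sigma$, that topples every occupied site of $U$. Run $\alpha$ from both $\sigma$ and $\A^U\sigma$.
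The two runs always have the same particle counts, and they can differ only at initially occupied sites of
$U$ that have not yet been toppled. Hence they end in the same configuration $\eta$. By monotonicity and
\eqref{eq:restart}, $u_{\sigma_U}\le u_{\A^U\sigma}\le m_\alpha+u'_\eta=u_\sigma$.
\end{proof}

Next we show that a supercritical half-line is not closed.

\begin{lemma}\label{lem:halfline}
Let $\eta$ be a deterministic active configuration supported on $\Z_{>0}$ such that
$\liminf_{n}\norm{\eta}_{\ii{1,n}}/n>\rho_c$. Then $0$ is a.s.\ visited from $\eta$.
\end{lemma}

\begin{proof}
Write $\theta(\eta)=\P(u_\eta(0)=0)$. We claim that $\theta(\zeta)\ge\theta(\eta)$ for every active
configuration $\zeta$ supported on $\Z_{>0}$ that satisfies
\begin{equation}\label{eq:behind}
\norm{\zeta}_{\ii{1,n}}\le\norm{\eta}_{\ii{1,n}}\qquad\text{for all }n\ge1.
\end{equation}
It suffices to treat $\zeta$ with finitely many particles. Counting from the left, the $i$th particle of
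$\zeta$ lies at or to the right of the position of the $i$th particle of $\eta$. Walk it to that position,
for each $i$ in turn. This never topples $0$, and it leaves a configuration dominated by $\eta$ together
with fresh instructions. The claim follows from \eqref{eq:restart} and monotonicity.

Now let $\zeta$ be i.i.d.\ Poisson on all of $\Z$, with mean strictly between $\rho_c$ and the lower limit
in the statement. By the law of large numbers there is an $N$ such that, with positive probability,
$\norm{\zeta}_{\ii{N+1,n}}\le\norm{\eta}_{\ii{1,n}}$ for all $n>N$. Independently, $\zeta$ vanishes on
$\ii{1,N}$ with positive probability. So \eqref{eq:behind} has positive probability.

Suppose that $\theta(\eta)>0$. By the claim, the event that $0$ is not visited from $\zeta_{\Z_{>0}}$ has
positive probability. It depends only on the particles and stacks in $\Z_{>0}$. Thus this event, its mirror
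image, and $\{\zeta(0)=0\}$ are independent events of positive probability. On their intersection
$u_\zeta(0)=0$, which contradicts the definition of $\rho_c$.
\end{proof}

To handle finite intervals, we introduce the following quantity.

\begin{definition}
Let $B=\ii{a,b}$, and start with $k$ active particles at $b+1$ and none elsewhere. A \emph{push} moves one
active particle from $b+1$ to $b$, waking any sleeper there, without using an instruction. A
\emph{packing} of $k$ particles into $B$ is a finite sequence of pushes and acceptable topplings in $B$
after which all $k$ particles are asleep in $B$. The \emph{capacity} $H(B)$ is the largest $k$ for which a
packing exists. We write $H_n=H(\ii{1,n})$.
\end{definition}

The capacity is a function of the stacks in $B$, and $0\le H(B)\le\abs{B}$. No particle jumps to $a-1$
during a packing, since it could never return. Packing an interval therefore does not disturb anything to
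its left.

\begin{lemma}\label{lem:capacity}
For every $n\ge1$:
\begin{enumerate}
\item[(a)] $H_{2n}$ stochastically dominates the sum of two independent copies of $H_n$;
\item[(b)] $\E H_n\le\rho_c n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts come from one procedure. Put active particles, labeled $1,2,\ldots$, at deterministic sites
$0<x_1<x_2<\cdots$, and let $B_j=\ii{(j-1)n+1,jn}$. For $j=1,2,\ldots$, stage $j$ is as follows. If $B_j$
contains a particle, halt. Otherwise, let $C_j$ be the capacity of $B_j$ for its currently unused
instructions, and choose by a fixed rule a packing that attains it. Carry out this packing with the next
$C_j$ particles in the order of their labels. Whenever it calls for a push, take one of these particles
that is currently to the right of $B_j$ and walk it to $jn$.

Let $S_j=C_1+\cdots+C_j$, with $S_0=0$. After stage $j$, particles $1,\ldots,S_j$ are asleep in
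$\ii{1,jn}$, and the others are active at their initial positions to the right of $jn$. Only acceptable
topplings in $\Z_{>0}$ have been made. Given that the earlier stages were completed, stage $j$ is completed
if and only if
\begin{equation}\label{eq:room}
x_{S_{j-1}+1}>jn.
\end{equation}
Stage $j$ inspects the entire stacks in $B_j$, but to the right of $B_j$ it sees only the instructions it
executes. By induction, the unused instructions to the right of $B_j$ are fresh after stage $j$. Hence
$C_1,C_2,\ldots$ are i.i.d.\ copies of $H_n$, where we extend the sequence by independent copies if the
procedure halts.

For (a), take $x_i=2n+i$, so that the first two stages are completed. From these two stages, erase all
topplings to the right of $2n$, recording each jump from $2n+1$ to $2n$ as a push. What remains is a
packing of $C_1+C_2$ particles into $\ii{1,2n}$ for the original stacks. Thus $H_{2n}\ge C_1+C_2$.

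For (b), suppose that $\rho_c<r<\E H_n/n$, and take $x_i=K+\lceil i/r\rceil$ for an integer $K\ge0$. By
the law of large numbers, $\sup_{j\ge1}(jn-S_{j-1}/r)$ is a.s.\ finite. Its law does not depend on $K$, so
we can choose $K$ such that it is at most $K$ with positive probability. On that event \eqref{eq:room}
holds for all $j$. Any finite set is then made stable by finitely many stages, none of which topples $0$,
so $0$ is not visited, by least action. Since the initial configuration has density $r>\rho_c$, this
contradicts Lemma~\ref{lem:halfline}.
\end{proof}

The next lemma takes the place of an exponential tail bound.

\begin{lemma}\label{lem:dyadic}
For every $r>\rho_c$ and every integer $m\ge1$,
\[
\sum_{k=0}^\infty\P\bigl(H_{m2^k}\ge rm2^k\bigr)\le\frac{2}{(r-\rho_c)^2}.
\]
\end{lemma}

\begin{proof}
Let $Z_k=1-H_{m2^k}/(m2^k)\in[0,1]$, and let $Z_k'$ be an independent copy of $Z_k$. By
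Lemma~\ref{lem:capacity}(a),
\[
\E Z_{k+1}^2\le\E\biggl[\Bigl(\frac{Z_k+Z_k'}{2}\Bigr)^2\biggr]=\E Z_k^2-\frac12\Var Z_k.
\]
Summing over $k$ gives $\sum_k\Var Z_k\le2$. By Lemma~\ref{lem:capacity}(b) and Chebyshev's inequality,
the $k$th term of the series is at most $(r-\rho_c)^{-2}\Var Z_k$.
\end{proof}

\begin{proposition}\label{prop:closed}
Let $\sigma$ be a deterministic configuration such that
\begin{equation}\label{eq:density}
\lim_{n\to\infty}\frac{\norm{\sigma}_{\ii{1,n}}}{n}
=\lim_{n\to\infty}\frac{\norm{\sigma}_{\ii{-n,-1}}}{n}=\rho\in(\rho_c,\infty).
\end{equation}
Then almost surely, for all large $n$, the only closed interval containing $\ii{-n,n}$ is $\Z$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:halfline}, translated and reflected, a.s.\ no half-line is closed. It remains to show
that the finite closed intervals containing $0$ a.s.\ have bounded length.

We first note that if $\eta$ is a deterministic active configuration supported on a finite interval $J$,
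then
\begin{equation}\label{eq:compare}
\P(\text{no site outside $J$ is visited from $\eta$})\le\P\bigl(H(J)\ge\norm{\eta}_J\bigr).
\end{equation}
Indeed, start with $\norm{\eta}_J$ particles on the site just to the right of $J$. One at a time, push each
into $J$ and walk it to its position in $\eta$, pushing it back whenever it steps out on the right. It
reaches that position before it can leave on the left. We obtain the configuration $\eta$ with fresh
instructions, and we now stabilize $J$ legally. If no particle leaves $J$ in this last step, the whole
sequence is a packing. This proves \eqref{eq:compare}.

Choose $r$ and an integer $M\ge3$ with $\rho_c<r<(1-2/M)\rho$. A \emph{$k$-block} is an interval
$\ii{i2^k,(i+1)2^k-1}$ with $i\in\Z$. Let $\mathcal J_k$ be the family of intervals that contain $0$ and
are unions of $m$ consecutive $k$-blocks, where $M\le m\le2M+1$. There are $m$ such intervals for each $m$.
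For $J\in\mathcal J_k$, let $J^\circ$ be $J$ without its first and last $k$-blocks, and let $F_k(J)$ be the
event that no site outside $J$ is visited from $\sigma_{J^\circ}$.

The endpoints of $J^\circ$ are within distance $(2M+1)2^k$ of the origin, so \eqref{eq:density} gives
$\norm{\sigma}_{J^\circ}=\rho\abs{J^\circ}+o(2^k)$, uniformly over $J\in\mathcal J_k$. Since
$\abs{J^\circ}\ge(1-2/M)\abs{J}$, we have $\norm{\sigma}_{J^\circ}\ge r\abs{J}$ for all large $k$ and all
$J\in\mathcal J_k$. For such $k$, \eqref{eq:compare} yields
\[
\sum_{J\in\mathcal J_k}\P\bigl(F_k(J)\bigr)\le\sum_{m=M}^{2M+1}m\,\P\bigl(H_{m2^k}\ge rm2^k\bigr).
\]
This is summable in $k$ by Lemma~\ref{lem:dyadic}. By Borel--Cantelli, a.s.\ only finitely many of the
events $F_k(J)$ occur.

Finally, let $I\ni0$ be a closed interval with $M2^k\le\abs{I}<M2^{k+1}$, and let $J$ be the union of the
$k$-blocks that meet $I$. Then $J^\circ\subseteq I\subseteq J$, and so $J\in\mathcal J_k$. Since
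$\sigma_{J^\circ}\le\sigma_I$, the event $F_k(J)$ occurs by monotonicity. Hence a.s.\ such an $I$ exists
for only finitely many $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The configuration $\sigma_\Z=\abs{\sigma}$ is active and ergodic with density $\rho$. If $\rho<\rho_c$, it
a.s.\ fixates. By monotonicity so does $\A^{\{x\}}\sigma$ for every $x$, and $\sigma$ is a.s.\ not
explosive.

Let $\rho>\rho_c$. We may assume $\rho<\infty$, since otherwise monotonicity lets us replace $\sigma$ by
$\min(\sigma,K)$ for a large integer $K$. By the ergodic theorem and the definition of $\rho_c$, almost
every $\sigma$ satisfies \eqref{eq:density} and has $u_{\sigma_\Z}\equiv\infty$ for almost all stacks. Fix
such a $\sigma$.

Let $\tau_n=\A^{\ii{-n,n}}\sigma$, and let $I_n$ be the largest interval containing $\ii{-n,n}$ such that
every site of $I_n\setminus\ii{-n,n}$ is visited from $\tau_n$. All occupied sites of $I_n$ are visited
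from $\tau_n$, so Lemma~\ref{lem:wake} gives
\[
u_{\sigma_{I_n}}\le u_{\tau_n}.
\]
By maximality of $I_n$, the right side vanishes at any site outside $I_n$ and adjacent to it. Hence $I_n$
is closed. By Proposition~\ref{prop:closed}, a.s.\ for all large $n$ we have $I_n=\Z$, and therefore
$u_{\tau_n}\ge u_{\sigma_\Z}\equiv\infty$.

Now take any occupied site $x$, and choose $n>\abs{x}$ with $\P(u_{\tau_n}\equiv\infty)>0$. With positive
probability, the first instructions met by a particle starting at $x$ are jumps that carry it to $n$, then
to $-n$, and then back to $x$. These topplings are legal for $\A^{\{x\}}\sigma$, turn it into $\tau_n$, and
leave fresh instructions. By \eqref{eq:restart}, the odometer of $\A^{\{x\}}\sigma$ is infinite with
positive probability. Thus $\sigma$ is explosive.
\end{proof}

\end{document}
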